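\documentclass[preprint]{revtex4-1}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Stability of exact Josephson oscillations of chirality and identity in two-dimensional spin-orbit-coupled solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Oscillations of chirality and identity of semi-vortex (SV) and mixed-mode (MM) solitons in a dual-core spin-orbit-coupled condensate are known from simulations. We write them as exact solutions of the full nonlinear system, at any inter-core coupling $\kappa$, and prove bounds on the growth rate $\Gamma$ of small perturbations. If the SV is a nondegenerate local minimizer of the energy, weak coupling makes the identity oscillations unstable, with $\Gamma\gtrsim\sqrt\kappa$. The chirality oscillations of MMs, previously reported to have no threshold, are then unstable too, with $\Gamma\gtrsim\kappa$. Near the collapse norm $N_{\rm coll}$, all the regimes have explicit instability windows, which extend to $\kappa\sim(N_{\rm coll}-N)^{-1/2}$. At strong coupling, chirality oscillations of any ground state, with any norm $N<N_{\rm coll}$, obey $\Gamma\le C\exp(-\sqrt\kappa/C)$.
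\end{abstract}

\maketitle

\section{Introduction}

Tunneling between two Bose-Einstein condensates produces Josephson oscillations, which compete with nonlinear self-trapping \cite{Smerzi,Albiez}. If the condensates have an internal structure, the junction can exchange that structure as well as the populations. Binary condensates with spin-orbit coupling (SOC) \cite{Lin} offer such a setting.

Rashba SOC supports two-dimensional solitons of the semi-vortex (SV) and mixed-mode (MM) types at norms $N<N_{\rm coll}\approx5.85$ \cite{SLM}. For the Manakov nonlinearity, with equal self- and cross-attraction, the two types belong to one degenerate family. It consists of superpositions of a state and its time-reversed (Kramers) partner \cite{SLM,half}. The existence of SVs and of ground states was recently proved by Inui \cite{Inui}.

Chen, Li, and Malomed \cite{CLM} loaded such solitons into two layers coupled with strength $\kappa$. Their simulations showed periodic exchange of opposite chiralities, and periodic SV--MM conversion (\textit{identity oscillations}). They concluded that the former regime is robust at every $\kappa$, that the latter needs $\kappa>\kappa_{\rm thr}(N)$, and that neither is possible in the linear system. Later studies, numerical and variational, addressed symmetry breaking of stationary solitons in this model \cite{SSB} and Josephson dynamics of droplets without SOC \cite{OA}. We know of no analytical stability result for the oscillations of Ref.~\cite{CLM}.

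Here we write these oscillations in an exact form and bound the growth rate $\Gamma$ of their perturbations. The bounds concern the complete linearized equations, with no few-mode truncation. Theorem 1 proves that the identity oscillations are unstable at weak coupling. Theorem 2 proves the same for the chirality oscillations of MMs, contrary to the conclusion of Ref.~\cite{CLM}. Theorem 3 gives explicit instability windows for all the regimes near $N_{\rm coll}$. Theorem 4 shows that at strong coupling any instability of the chirality oscillations is exponentially weak.

The exact solutions are akin to the removal of linear coupling from the Manakov system by a rotation \cite{TS}, and to two-polarization solitons in fiber couplers \cite{LKM}. The stability analysis borrows Chetaev's method, Kato's adiabatic decomposition \cite{Kato}, the Birman-Schwinger principle, and Krein's neutrality of growing modes \cite{YS}. Theorem 4 is in the spirit of Neishtadt's averaging theorem \cite{Nei}.

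Section II introduces the model and the required properties of the solitons. Section III contains the exact solutions and the four theorems. Section IV summarizes the results and their limits.

\section{The model and its solitons}

\subsection{The single-layer system}

The scaled Gross-Pitaevskii equation for $\phi=(\phi_+,\phi_-)$ is
\begin{equation}
i\partial_t\phi=H\phi-|\phi|^2\phi,\quad H=-\tfrac12\nabla^2+D,\quad
D=\begin{pmatrix}0&\partial_x-i\partial_y\\-\partial_x-i\partial_y&0\end{pmatrix}.
\end{equation}
Since $D^2=-\nabla^2$, one has $H\ge-1/2$. A soliton is a solution $e^{-i\mu t}U$ with $0\neq U\in H^1$ and $\mu<-1/2$. It is smooth and decays exponentially, and its norm is $N=\|U\|^2$. The SV is $U=(f(r),e^{i\theta}g(r))$ with real $f,g$.

We treat spinors as vectors in $\mathbb R^4$, with $u\cdot v={\rm Re}(u^\dagger v)$ and $\langle u,v\rangle=\iint u\cdot v\,dxdy$. Let $I$ be multiplication by $i$, and let $T(\phi_+,\phi_-)=(-\phi_-^*,\phi_+^*)$ be the time reversal. These operators anticommute, square to $-1$, and commute with $D$. Their real combinations $q=q_0+q_zI+q'T+q''IT$ form the quaternion algebra $\mathbb H$. The transpose of $q$ is its conjugate $\bar q$, and pointwise
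\begin{equation}
pu\cdot qu={\rm Re}(\bar pq)\,|u|^2,\qquad p,q\in\mathbb H.\label{dot}
\end{equation}
Thus $qU$ is a soliton with the density of $U$ for every unit $q$. If $U$ is an SV, then $TU$ is the SV of opposite chirality and $(1\pm T)U/\sqrt2$ are the two MMs.

The second variation of the energy is given by
\begin{equation}
L_+\eta=L\eta-2(U\cdot\eta)U,\qquad L=h-|U|^2,\qquad h=H-\mu>0.
\end{equation}
The operator $L$ commutes with $\mathbb H$, and $L_+$ annihilates
$\mathcal Z={\rm span}\{IU,TU,ITU,\partial_xU,\partial_yU\}$. We use two forms of the assumption that the single-layer soliton is energetically stable:
\begin{itemize}
\item[(S)] $\langle\eta,L_+\eta\rangle\ge0$ for all $\eta\perp U$.
\item[(S$'$)] $U$ is an SV, and (S) holds with equality only for $\eta\in\mathcal Z$.
\end{itemize}
Every local minimizer of the energy at fixed norm satisfies (S). This includes the ground states, which exist for all $0<N<N_{\rm coll}$ and have energy below $-N/2$ \cite{Inui}, hence $\mu<-1/2$.

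Let $P$ be the orthogonal projection onto $(\mathbb HU)^\perp$. It commutes with $\mathbb H$. Under (S), the operator $A=PL_+P$ on ${\rm ran}\,P$ is nonnegative. All our quadratic forms are compact perturbations of that of $h$. Hence a nonnegative one is equivalent to $\|\cdot\|_{H^1}^2$ on the complement of its null space. Two further facts will be needed.

\textbf{Lemma 1.} \textit{Assume (S), and let $n,n'$ be orthogonal unit quaternions. If the forms of $nL_+\bar n$ and $n'L_+\bar n'$ both vanish on $u\in{\rm ran}\,P$, then $u=0$.}

Indeed, $\bar nu$ minimizes the form of $L_+$ on $U^\perp$, so $L_+\bar nu\in\mathbb RU$. Therefore $Lu$ is, at each point, a real multiple of $nU$. It is also a multiple of $n'U$, so $Lu=0$ by Eq.~(\ref{dot}). For every unit $q$, (S) now gives $0\le\langle\bar qu,L_+\bar qu\rangle=-2\|qU\cdot u\|^2$. Thus $u=0$ wherever $U\ne0$. It follows that $hu=0$ and $u=0$.

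\textbf{Lemma 2.} \textit{Under (S$'$), the kernel of $A$ is the plane $\mathcal N={\rm span}\{P\partial_xU,P\partial_yU\}$. For $k,k'\in\mathcal N$ and $q\in\mathbb H$,}
\begin{equation}
\langle qk,k'\rangle=q_0\langle k,k'\rangle+q_z\langle Ik,k'\rangle,\label{ker}
\end{equation}
\textit{and the skew form $\langle Ik,k'\rangle$ is nondegenerate on $\mathcal N$.}

The kernel is read off from (S$'$). The SV has angular momentum $J=-i\partial_\theta+\sigma_3/2$ equal to $1/2$. Hence $\mathcal N$ contains only $J=3/2,-1/2$, while $T\mathcal N$ and $IT\mathcal N$ contain only $J=-3/2,1/2$. This gives Eq.~(\ref{ker}). Next, $(1-P)[L,x]U=0$ with $[L,x]=-\partial_x+[D,x]$, and likewise for $y$. Evaluating the projections of $[D,x]U$ and $[D,y]U$ yields
\[
(1-P)\partial_xU=-N^{-1}\|f\|^2\,TU,\qquad(1-P)\partial_yU=-N^{-1}\|f\|^2\,ITU.
\]
As $\langle I\partial_xU,\partial_yU\rangle=0$, we obtain $\langle IP\partial_xU,P\partial_yU\rangle=-\|f\|^4/N\neq0$.

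\subsection{Semi-vortices near the collapse}\label{near}

Rescale the coordinates by $\sqrt{2|\mu|}$, the time by $|\mu|$, and the field by $|\mu|^{-1/2}$. Then $h$ becomes $-\nabla^2+1+\epsilon D$ with $\epsilon=\sqrt{2/|\mu|}$, and $N=\|U\|^2/2$. At $\epsilon=0$ there is the solution $(Q,0)$, where the Townes profile obeys $-\nabla^2Q+Q=Q^3$. We use the following known properties \cite{Wei,Kwong,Fibich}:
\begin{itemize}
\item $\|Q\|^2=\|\nabla Q\|^2=\frac12\iint Q^4=2N_{\rm coll}\le4\pi$. The inequality follows by testing the sharp Gagliardo-Nirenberg inequality with a Gaussian.
\item $-\nabla^2+1-Q^2$ is nonnegative, with kernel spanned by $Q$.
\item $-\nabla^2+1-3Q^2$ has one negative eigenvalue, has kernel spanned by $\partial_xQ,\partial_yQ$, and is nonnegative on $Q^\perp$.
\end{itemize}
The linearization is therefore invertible in the class of SVs. The implicit-function theorem continues $(Q,0)$ to a branch of SVs, analytic in $\epsilon$.

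To find its norm, put $(f,g)=R(\cos\vartheta,\sin\vartheta)$ in the action $\mathcal S=\langle U,hU\rangle-\frac12\iint|U|^4$. The integrand is
\[
R'^2+R^2\left(1+\vartheta'^2+\epsilon\vartheta'+\frac{\sin^2\vartheta}{r^2}+\frac{\epsilon\sin2\vartheta}{2r}\right)-\frac{R^4}2.
\]
For $\vartheta=-\epsilon r/2$, the bracket is $1-\epsilon^2/2+\epsilon^4r^2/16+O(\epsilon^6r^4)$, and the variation with respect to $\vartheta$ is $O(\epsilon^3r)R^2$. With $R=\omega Q(\omega r)$ and $\omega^2=1-\epsilon^2/2$, this trial function solves the stationary equation up to $O(\epsilon^3)$. It thus gives the action up to $O(\epsilon^6)$:
\[
\mathcal S=(1-\epsilon^2/2)\|Q\|^2+\epsilon^4\|rQ\|^2/16+O(\epsilon^6).
\]
By scaling, $\|U\|^2=\mathcal S-(\epsilon/2)\,d\mathcal S/d\epsilon$. Hence
\begin{equation}
N_{\rm coll}-N=\frac{\|rQ\|^2}{8\mu^2}+O(|\mu|^{-3}),\label{norm}
\end{equation}
where $\|rQ\|^2\approx13.9$ \cite{Fibich}.

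This branch satisfies (S$'$) for large $|\mu|$. At $\epsilon=0$, $L_+$ has one negative eigenvalue and a five-dimensional kernel. Both counts persist, because the five zero modes in $\mathcal Z$ do. Equation (\ref{norm}) gives $dN/d\mu<0$, and the Vakhitov-Kolokolov argument \cite{GSS} then yields (S$'$).

\subsection{The dual-core system}

The spinors $\phi_1,\phi_2$ in the two layers obey \cite{CLM}
\begin{equation}
i\partial_t\phi_{1,2}=H\phi_{1,2}-|\phi_{1,2}|^2\phi_{1,2}-\kappa\phi_{2,1},\qquad\kappa>0.\label{GP}
\end{equation}
Below, $N$ is the norm per layer. The letter $C$ denotes positive constants that may depend on $U$ but not on $\kappa$.

\section{Analytical results for Josephson oscillations}

\subsection{Exact solutions of the nonlinear system}

Take the input $\phi_j=q_jU$, with unit $q_{1,2}$ and a real overlap $c=N^{-1}\iint\phi_1^\dagger\phi_2$. By Eq.~(\ref{dot}), the overlap is real exactly when $m=\bar q_1Iq_2$ is imaginary, so that $m^2=-1$. Then
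\begin{equation}
\phi_{1,2}=e^{-I\mu t}q_{1,2}e^{\kappa tm}U
=e^{-i\mu t}\left[q_{1,2}U\cos\kappa t+i\,q_{2,1}U\sin\kappa t\right]\label{exact}
\end{equation}
solves Eq.~(\ref{GP}). Indeed, both densities equal $|U|^2$, so $(H-|\phi_j|^2)\phi_j=\mu\phi_j$. The remaining terms cancel because $q_1m=Iq_2$ and $q_2m=Iq_1$.

With $U$ an SV, the three regimes of Ref.~\cite{CLM} are
\begin{center}
\begin{tabular}{lcccc}
&$q_1$&$q_2$&$m$&$c$\\\hline
SV chirality&$1$&$T$&$IT$&$0$\\
MM chirality&$\ (1+T)/\sqrt2\ $&$\ (1-T)/\sqrt2\ $&$I$&$0$\\
identity&$1$&$(1+T)/\sqrt2$&$\ (I+IT)/\sqrt2\ $&$1/\sqrt2$
\end{tabular}
\end{center}
Thus they exist at every $\kappa$, have frequency exactly $\kappa$, and emit no radiation. Any threshold is one of stability. Formula (\ref{exact}) also holds without the cubic terms, with $U$ a Bessel mode of Ref.~\cite{CLM}, so the conversion does not require nonlinearity. For a general soliton $U$, we call solutions with $c=0$ chirality oscillations.

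\subsection{Equations for small perturbations}

Replace $U$ by $U+\eta_j$ in the first form of Eq.~(\ref{exact}). The linearized equations are
\begin{equation}
\dot\eta_{1,2}=-n_{1,2}L_+\eta_{1,2}\mp\kappa m(\eta_1-\eta_2),\qquad
n_j=e^{-\kappa tm}\bar q_jIq_je^{\kappa tm}.\label{eta}
\end{equation}
We define $\Gamma$ as the exponential growth rate of the $L^2$ norm of their propagator.

With $p=\bar q_1q_2$, one has $n_1(0)=m\bar p$ and $n_2(0)=\bar pm$. These are imaginary, so $p-c$ anticommutes with $m$. Therefore
\begin{equation}
n_{1,2}=cm\pm sn(t),\qquad s=\sqrt{1-c^2},\qquad n(t)=e^{-2\kappa tm}n(0),
\end{equation}
where $n$ is an imaginary unit anticommuting with $m$. In the variables $a=\eta_1+\eta_2$ and $b=n(\eta_1-\eta_2)$, the explicit coupling term cancels:
\begin{equation}
\dot a=-cmL_+a-sMb,\qquad\dot b=sL_+a+cmMb,\qquad M(t)=nL_+\bar n.\label{ab}
\end{equation}
Here $Mb=Lb-2(nU\cdot b)\,nU$, so $MU=0$. The coupling enters only through the period $t_J=\pi/(2\kappa)$ of $M$.

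For $X=(a,b)$, Eq.~(\ref{ab}) reads
\[
\dot X=\mathcal J[h-V(t)]X,\qquad\mathcal J=\begin{pmatrix}-cm&-s\\s&cm\end{pmatrix}.
\]
The constant skew matrix $\mathcal J$ commutes with $h$, and $\mathcal J^2=-1$. The symmetric matrix $V$ decays exponentially in space and contains only the frequencies $0,\pm4\kappa$. We complexify this real system with a new unit $\mathrm i$, taking products antilinear in the first entry. A Floquet mode $X=\sum_lX_le^{\sigma_lt}$, with $\sigma_l=\sigma+4\mathrm i\kappa l$ and $\gamma={\rm Re}\,\sigma>0$, satisfies
\begin{equation}
X_l=-R_l\mathcal J(VX)_l,\qquad R_l=(\sigma_l-\mathcal Jh)^{-1},\qquad\|R_l\|\le1/\gamma.\label{Floq}
\end{equation}

Let $w=(1+r^2)^{-1/2}$. Agmon's estimate \cite{Agmon} states that $\|w\nabla^j(-\nabla^2-\zeta^2)^{-1}w\|\le C|\zeta|^{j-1}$ for $j=0,1$ and nonreal $\zeta$ with $|\zeta|\ge1$. The operator $h$ is a quadratic polynomial in $D$. Expanding its resolvent in partial fractions and using $(D-\zeta)^{-1}=(D+\zeta)(-\nabla^2-\zeta^2)^{-1}$, we get
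\begin{equation}
\|wR_lw\|\le C|\sigma_l|^{-1/2}\quad\text{for }|\sigma_l|\ge C.\label{res}
\end{equation}
In the units of Sec.~\ref{near}, this bound is uniform for small $\epsilon$.

Each $R_lw$ is compact. Also, $R_l+R_l^*=2\gamma R_l^*R_l$ implies $\|R_lw\|^2\le\|wR_lw\|/\gamma\to0$ as $|l|\to\infty$. So the operator in Eq.~(\ref{Floq}) is compact on $\ell^2(L^2)$. If that equation has only the zero solution, the Fredholm alternative gives a unique solution of the boundary-value problem $X(t_J)-e^{\sigma t_J}X(0)=Y$ for each $Y\in L^2$ (subtract the solution for $V=0$). Then $e^{\sigma t_J}$ is not in the spectrum of the period map, cf.\ Ref.~\cite{Howland}. Hence $\Gamma$ is the supremum of $\gamma$ over the growing Floquet modes, or zero if there are none.

\subsection{Instability at weak coupling}

\subsubsection{Identity oscillations}

\textbf{Theorem 1.} \textit{Under (S$'$), the identity oscillations have $\Gamma\ge\sqrt\kappa/C$ for all sufficiently small $\kappa$.}

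We construct a solution of Eq.~(\ref{eta}) with a growing population imbalance. The difficulty is that SOC couples the imbalance to the positions of the solitons.

Since $L_+U\perp\mathcal N$, there is a smooth $\chi\in{\rm ran}\,P$ with $A\chi=-PL_+U$. Then $L_+(U+\chi)$ lies in $\mathbb HU\cap\mathcal Z^\perp$, and
\[
L_+(U+\chi)=-\beta U,\qquad\beta N=2\iint|U|^4+\langle\chi,A\chi\rangle>0.
\]
Set the conserved quantity $\langle U,\eta_1+\eta_2\rangle$ to zero, and write
\[
\eta_{1,2}=\pm\rho\,(U+\chi)+\zeta_{1,2}U+\xi_{1,2},
\]
with real $\rho$, imaginary $\zeta_j\in\mathbb H$, and $\xi_j\in{\rm ran}\,P$. Put $\xi=\xi_1-\xi_2$ and $v=\langle mU,\eta_1-\eta_2\rangle/N$. We project Eq.~(\ref{eta}), using ${\rm Re}(\bar n_jm)=c$ and $\langle U,L_+\xi\rangle=-\langle\chi,A\xi\rangle$:
\begin{gather}
\dot\rho=\kappa v,\qquad\dot v=(2c\beta-4\kappa)\rho+(c/N)\langle\chi,A\xi\rangle,\label{rv}\\
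\dot\xi_{1,2}=-n_{1,2}A\xi_{1,2}\mp\kappa\,(v\chi+2\rho m\chi+m\xi).\label{xi}
\end{gather}
Let $k_j$ be the component of $\xi_j$ in $\mathcal N$, and let $k=k_1-k_2$. Define
\[
\mathcal F=\sum_j\langle\xi_j,A\xi_j\rangle+\frac{\kappa N}cv^2+c\kappa\|k\|^2-2\beta N\rho^2,\qquad Z^2=\mathcal F+(2\beta N+1)\rho^2.
\]
The quantities $\rho$, $\sqrt\kappa v$, $\sqrt\kappa k$, $\|\xi_j-k_j\|_{H^1}$, and $\dot k_j$ are all $O(Z)$. Equations (\ref{rv}) and (\ref{xi}) give
\begin{equation}
\dot{\mathcal F}=2\kappa\left[c\langle\dot k,k\rangle-\langle A\xi,mk\rangle\right]+O(\kappa Z^2).\label{Fdot}
\end{equation}

We now show that the bracket nearly cancels. Write $F\simeq G$ if $F-G=\dot E+O(\sqrt\kappa Z)$, where $E=O(Z)$ is linear in $\xi_j-k_j$. This relation survives multiplication by smooth periodic functions of $\kappa t$. By Eq.~(\ref{xi}), for any fixed smooth localized $u$,
\begin{equation}
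\langle A\xi_j,u\rangle\simeq\langle n_j\dot\xi_j,u\rangle\simeq\langle n_j\dot k_j,u\rangle.\label{sim}
\end{equation}
For $u\in\mathcal N$ the left side vanishes, so Lemma 2 gives $(n_j)_z\dot k_j\simeq0$. For the identity oscillations, $(n_1)_z=\cos^2\kappa t$ and $(n_2)_z=\sin^2\kappa t$. With $S=\sin2\kappa t$, it follows that
\begin{equation}
\dot k_1\simeq\dot k\sin^2\kappa t,\qquad\dot k_2\simeq-\dot k\cos^2\kappa t,\qquad S^2\dot k_j\simeq0.\label{slave}
\end{equation}
Next, $\bar mn_j=c+\dot n_j/(2\kappa)$. Equations (\ref{ker}) and (\ref{sim}) therefore give, for $u\in\mathcal N$,
\[
\langle A\xi,mu\rangle\simeq c\langle\dot k,u\rangle-\tfrac12S\langle I(\dot k_1+\dot k_2),u\rangle.
\]
For any $\delta>0$, $S$ differs from $S^3/(S^2+\delta^2)$ by at most $\delta/2$. By Eq.~(\ref{slave}), the last term is thus $O(\delta Z)$ plus a term $\simeq0$, whose constants depend on $\delta$.

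Insert this in Eq.~(\ref{Fdot}), expanding $k$ in a basis of $\mathcal N$. The $O(\delta Z)$ term contributes $O(\delta\sqrt\kappa Z^2)$. Each term $\simeq0$ contributes $O(\kappa Z^2)$ plus the time derivative of a quantity $O(\sqrt\kappa Z^2)$. For any $\varepsilon>0$, choosing first $\delta$ and then $\kappa$ small, we obtain for all $t\ge0$
\begin{equation}
\mathcal F(t)\le\mathcal F(0)+\varepsilon\Big[Z^2(0)+Z^2(t)+\sqrt\kappa\int_0^tZ^2dt'\Big].\label{Fint}
\end{equation}
Equations (\ref{sim}) and (\ref{slave}) also give $\langle\chi,A\xi\rangle\simeq\frac d{dt}\langle\chi,(n_1\sin^2\kappa t+n_2\cos^2\kappa t)k\rangle$. So there is a quantity $\Theta$, equal to $v$ plus terms linear in $\xi_j$, such that
\begin{equation}
\dot\Theta=2c\beta\rho+O(\sqrt\kappa Z),\qquad\sqrt\kappa\,|\Theta|\le CZ.\label{Theta}
\end{equation}

Start from $\eta_{1,2}=\pm(U+\chi)$, for which $\rho=Z=1$, $\Theta=0$, and $\mathcal F=-2\beta N$. Consider an interval $[0,t]$ on which $\mathcal F\le\rho^2$. There $Z\le C|\rho|$ and $|\dot\rho|\le C\sqrt\kappa|\rho|$, so $\rho>0$. Let $\Lambda=\sqrt\kappa\int_0^t\rho\,dt'$. Then $\rho\le1+C\Lambda$, while Eq.~(\ref{Theta}) gives $\Lambda\le C\rho(t)$. Hence
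\[
\sqrt\kappa\int_0^tZ^2dt'\le C(1+\Lambda)\Lambda\le C[1+\rho^2(t)].
\]
By Eq.~(\ref{Fint}), $\mathcal F\le-2\beta N+C\varepsilon(1+\rho^2)\le\rho^2/2$ for small $\varepsilon$. The inequality $\mathcal F\le\rho^2$ therefore holds for all time. So does $\dot\Lambda=\sqrt\kappa\rho\ge\sqrt\kappa\Lambda/C$, which proves the theorem.

\subsubsection{Chirality oscillations}

\textbf{Theorem 2.} \textit{Under (S$'$), the chirality oscillations of MMs have $\Gamma\ge\kappa/C$ for all sufficiently small $\kappa$.}

In this case the relative displacement of the solitons grows, like that of a bead on a rotating rod. Here $c=0$, $m=I$, and $n=e^{-2I\kappa t}IT$. Equation (\ref{ab}) preserves the conditions $a\perp U$ and $b\perp\mathcal Z$. Under them, $B=Pb$ is orthogonal to $\mathcal N$ and satisfies $\dot B=APa$, hence
\begin{equation}
\ddot B+W(t)B=0,\qquad W=APM.
\end{equation}
On ${\rm ran}\,P\cap\mathcal N^\perp$ we use the product $(B,B')=\langle B,A^{-1}B'\rangle$, whose norm $\|\cdot\|_*$ is equivalent to that of $H^{-1}$. In the completed space, $W$ is self-adjoint and nonnegative, with the form $\langle B,MB\rangle$.

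Since $n_z=0$, Lemma 2 shows that $n\mathcal N\perp\mathcal N$. Thus $\ker W=n\mathcal N$, and the rest of the spectrum is separated from zero. The rotation $\exp[2I\kappa t(J-1/2)]$ fixes $U$, commutes with $L_+$ and $P$, and conjugates $n(0)$ into $n(t)$. Hence all $W(t)$ are unitarily equivalent.

Let $\Pi(t)$ be the projection onto $\ker W$, orthogonal in the new product. It depends smoothly on $\kappa t$, and $\dot\Pi$ interchanges its range and kernel. Define
\[
u=\Pi B,\qquad p=\Pi\dot B,\qquad\xi=B-u,\qquad v=\dot B-p-\dot\Pi u.
\]
Then $\Pi\xi=\Pi v=0$, and the exact equations are
\begin{gather}
\dot u=p+\dot\Pi u+\dot\Pi\xi,\qquad\dot p=\dot\Pi(p+\dot\Pi u+v),\label{slow}\\
\dot\xi=v-\dot\Pi\xi,\qquad\dot v=-W\xi-\dot p-\tfrac d{dt}(\dot\Pi u).\label{fast}
\end{gather}
Put $\mathcal E=\|v\|_*^2+\langle\xi,M\xi\rangle$ and $Z^2=\kappa^2\|u\|_*^2+\|p\|_*^2+\mathcal E$. The equations give $|\dot Z|\le C\kappa Z$, so $Z\le CZ(0)$ during one period.

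First omit $\xi$ and $v$ from Eq.~(\ref{slow}). In the variables $(\kappa u,p)$, the period map $\mathcal M_s$ of this four-dimensional system does not depend on $\kappa$. On ${\rm ran}\,\Pi$ we have $\dot\Pi u=-2\kappa(1-\Pi)Iu$. This vanishes only if $u$ and $Iu$ both belong to $n\mathcal N$, which by Lemma 1 forces $u=0$. Hence
\[
\frac d{dt}(u,p)=\|p\|_*^2+\|\dot\Pi u\|_*^2\ge\frac\kappa C\,|(u,p)|,
\]
so $\mathcal M_s$ has an eigenvalue outside the unit disk. The omitted terms are $\kappa\dot\Pi\xi=O(\kappa^2Z)$ and $\dot\Pi v=\frac d{dt}(\dot\Pi\xi)+O(\kappa^2Z)$. Over a period, they change $(\kappa u,p)$ by $O(\kappa)Z(0)$.

It remains to control the fast variables. From Eqs.~(\ref{slow}) and (\ref{fast}),
\[
\dot{\mathcal E}=\langle\xi,\dot M\xi\rangle-2(v,2\dot\Pi p+\ddot\Pi u)+O(\kappa^2Z^2).
\]
The vector $2\dot\Pi p+\ddot\Pi u$ is $O(\kappa Z)$, and its derivative is $O(\kappa^2Z)$. As $v=\dot\xi+O(\kappa Z)$, integration by parts shows that the second term contributes $O(\kappa)Z^2(0)$ per period.

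For the first term, divide the period into intervals of a large fixed length $\ell$. On an interval starting at $t_0$, the pair $(\xi,v)$ follows the unitary wave group of the frozen operator $W(t_0)$, up to $O_\ell(\kappa)Z$. The form of $\dot M/\kappa$ is compact in the energy norm. By the mean ergodic theorem, its average along this group converges in norm, as $\ell\to\infty$, to its diagonal part on the eigenspaces.

This diagonal part is zero. Let $e,e'$ be eigenvectors of $W(t_0)$ with the same eigenvalue, and let $e(t)$ be the rotated eigenvector of $W(t)$. Then $\langle e(t),[M(t)-M(t_0)]e'\rangle=0$, and division by $t-t_0$ gives $\langle e,\dot M(t_0)e'\rangle=0$. The convergence is uniform in $t_0$, by the rotational equivalence. Taking $\kappa\to0$ and then $\ell\to\infty$, we find $\mathcal E(t_J)=\mathcal E(0)+o(1)Z^2(0)$, uniformly in the initial data.

The full period map is therefore ${\rm diag}(\mathcal M_s,\mathcal M_f)+o(1)$ in operator norm, with $\|\mathcal M_f\|\le1+o(1)$. The unstable eigenvalue of $\mathcal M_s$ persists under this perturbation. Since $t_J=\pi/(2\kappa)$, the theorem follows.

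\subsection{Explicit instability windows near the collapse}

Let $K=2\kappa/|\mu|$, and define
\begin{equation}
K_*(c)=\begin{cases}1,&-1\le c\le1/3,\\4c/(1+\varphi),&1/3<c\le1,\end{cases}\qquad\varphi=\frac{(1-c)^2(1+c)}{8c}.
\end{equation}
For the identity oscillations, $K_*>2.75$.

\textbf{Theorem 3.} \textit{Fix any solution (\ref{exact}), i.e., $q_1$ and $q_2$, and fix $0<K<K_*(c)$. Along the SV branch of Sec.~\ref{near}, $\Gamma_\infty=\liminf_{\mu\to-\infty}\Gamma/|\mu|$ is positive. For $c>1/3$, $\Gamma_\infty^2\ge K(4c-K)$. For $c=0$, $\Gamma_\infty$ is at least the positive root $\sigma$ of $K^2-\sigma^2=(K^2+\sigma^2)^2$.}

We use the units of Sec.~\ref{near}. The compact operator in Eq.~(\ref{Floq}) is analytic in $\sigma$ and small for large $\gamma$. It is also norm-continuous at $\epsilon=0$: $V$ converges uniformly, each $R_l$ converges in norm, and Eq.~(\ref{res}) controls large $l$. By the operator Rouch\'e theorem \cite{GS}, each growing Floquet exponent at $\epsilon=0$ persists for small $\epsilon$. It thus suffices to treat $\epsilon=0$.

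There $U=Qe$ with $e=(1,0)$, and $L=-\nabla^2+1-Q^2$ is scalar. Seek $(a,b)=e^{\sigma t}(\hat a,\hat b)\,n(t)e$ with real $\sigma>0$, where $\hat a,\hat b$ take values in ${\rm span}\{1,m\}\cong\mathbb C$. With $\tau=Q\,{\rm Re}\,\hat b$, Eq.~(\ref{ab}) becomes
\[
(\sigma-Km-\mathcal JL)(\hat a,\hat b)=-\mathcal J(0,2Q\tau).
\]
Solving it by means of $\mathcal J^2=-1$, we obtain the equivalent condition
\begin{equation}
\tau=QG(L)Q\tau,\qquad
G(\lambda)=2\,{\rm Re}\frac{\lambda-cz}{\lambda^2-z^2}
=2\,\frac{(\lambda^2-K^2)(\lambda-cK)+\sigma^2(\lambda+cK)}{|\lambda^2-z^2|^2},\label{G}
\end{equation}
where $z=K+m\sigma$. The operator $QG(L)Q$ is compact, self-adjoint, and continuous in $\sigma>0$, and it tends to zero as $\sigma\to\infty$. Suppose that, for some $\sigma$ and some trial function $\tau$,
\[
\Delta\equiv\langle Q\tau,G(L)Q\tau\rangle-\|\tau\|^2>0.
\]
Then the largest eigenvalue passes through $1$ at a larger $\sigma$, which gives a growing mode. Two trial functions suffice.

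\textit{Relative displacement.} Take $\tau=2Q\partial_xQ$. Then $Q\tau=L\partial_xQ$ and $\|\tau\|^2=2\langle\partial_xQ,L\partial_xQ\rangle$. If $\nu$ is the spectral measure of $L$ for $\partial_xQ$,
\begin{equation}
\Delta=2\,{\rm Re}\int\frac{\lambda z(z-c\lambda)}{\lambda^2-z^2}\,d\nu(\lambda).\label{dip}
\end{equation}
This measure is supported in $\lambda\ge1$. Indeed, for a function $u(r)\cos\theta$,
\[
2u^2(r)\le\int_0^\infty2|uu'|\,dr\le\int_0^\infty\left(u'^2+u^2/r^2\right)r\,dr.
\]
Together with $\int_0^\infty Q^2r\,dr\le2$, this gives $Q^2\le-\nabla^2$ on such functions. Further, $L(xQ)=-2\partial_xQ$ gives $\int\lambda^{-1}d\nu=\|Q\|^2/4=\frac12\int d\nu$.

Let $K<1$ and $\sigma\to0$. Both $\lambda^2/(\lambda^2-K^2)$ and $1/\lambda$ decrease on $\lambda\ge1$, so Chebyshev's integral inequality yields
\[
\Delta\to2K\int\frac{\lambda^2}{\lambda^2-K^2}\Big(\frac K\lambda-c\Big)d\nu\ge K(K-2c)\int\frac{\lambda^2\,d\nu}{\lambda^2-K^2}.
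\]
This proves the instability for $2c<K<1$. For $c=0$, the real part of the integrand in Eq.~(\ref{dip}) has the sign of $\lambda^2(K^2-\sigma^2)-(K^2+\sigma^2)^2$, which gives the stated rate.

\textit{Population imbalance.} Let $c>0$ and $\tau=Q^2$, so that $\|\tau\|^2=2\|Q\|^2$. The projection of $Q\tau$ onto $\ker L$ is $2Q$. If $G\ge0$ on the rest of the spectrum,
\[
\Delta\ge\left[\frac{8cK}{K^2+\sigma^2}-2\right]\|Q\|^2>0\quad\text{for }\sigma^2<K(4c-K).
\]
On $Q^\perp$ we have $3Q^2\le1-\nabla^2$, hence $L\ge2/3$. By Eq.~(\ref{G}), the condition on $G$ therefore holds if $K\le2/3$. This covers the remaining range $K\le2c$ for $c\le1/3$.

For $c>1/3$, note that $G$ can be negative only at $cK<\lambda<K$. There,
\[
(K-\lambda)(\lambda-cK)\,\frac{K+\lambda}{\lambda+cK}\le\frac{(1-c)^2K^2}4\cdot\frac{1+c}{2c}=\varphi K^2.
\]
Thus $\Delta>0$ for $\varphi K^2<\sigma^2<K(4c-K)$. This interval is nonempty when $K<K_*(c)$, which completes the proof.

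By Eq.~(\ref{norm}), the windows extend, as $N\to N_{\rm coll}$, at least to
\begin{equation}
\kappa\approx\frac{0.66}{\sqrt{N_{\rm coll}-N}}\ \ \text{(chirality)},\qquad
\kappa\approx\frac{1.8}{\sqrt{N_{\rm coll}-N}}\ \ \text{(identity)}.\label{windows}
\end{equation}
Any stability threshold must diverge at least this fast. In particular, the chirality oscillations of SVs are not stable at all $\kappa$ either.

\subsection{Suppression of the instability by strong coupling}

\textbf{Theorem 4.} \textit{Let $U$ be any soliton satisfying (S), for example a ground state with any $0<N<N_{\rm coll}$. For all sufficiently large $\kappa$, its chirality oscillations obey}
\begin{equation}
\Gamma\le C\exp(-\sqrt\kappa/C).
\end{equation}

Neither symmetry nor nondegeneracy of $U$ is assumed. Take a growing Floquet mode, and shift $l$ so that $|{\rm Im}\,\sigma_0|\le2\kappa$. We show that its sidebands $l\ne0$ must carry a finite norm, which is possible only if $\gamma$ is exponentially small.

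For $l\ne0$ we have $|\sigma_l|\ge\max(2\kappa,|\sigma_0|)$. It follows that $|\sigma_0|\le C$, since otherwise Eqs.~(\ref{Floq}) and (\ref{res}) would give $X=0$. At $c=0$, Eq.~(\ref{ab}) reads
\begin{equation}
\sigma_la_l=-(Mb)_l,\qquad\sigma_lb_l=L_+a_l.\label{harm}
\end{equation}
Hence $a_l\perp U$ and $b_l\perp\mathcal Z$. So $e_l=\langle a_l,L_+a_l\rangle\ge0$, and $b_0$ differs from $B=Pb_0$ by a multiple of $U$. The oscillating part of $V$ acts only on $b$ and annihilates $U$. The sidebands are thus driven by $B$ alone, and Eq.~(\ref{res}) gives
\begin{equation}
\sum_{l\ne0}\|wX_l\|^2\le C\kappa^{-1}\|B\|^2,\qquad\sum_{l\ne0}\|(VX)_l\|^2\le C\|B\|^2.\label{side}
\end{equation}
With Eq.~(\ref{harm}), this implies
\begin{equation}
\|X_0\|_{H^{-4}}\le C\gamma^{-2}\|B\|.\label{low}
\end{equation}
In particular, $B\ne0$.

\textit{Lower bound for the sidebands.} Equation (\ref{harm}) yields
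\begin{equation}
\langle b_l,a_l\rangle=e_l/\bar\sigma_l,\qquad\langle b_l,(Mb)_l\rangle=-e_l\sigma_l/\bar\sigma_l.\label{pair}
\end{equation}
The imaginary part of the second expression is $-2\gamma\,{\rm Im}\langle b_l,a_l\rangle$. Its sum over $l$ vanishes because $M$ is Hermitian. Therefore
\begin{equation}
|{\rm Im}\langle b_0,a_0\rangle|\le\sum_{l\ne0}\|X_l\|^2.\label{Krein}
\end{equation}
The time average of $M$ is $M_0=\frac12(nL_+\bar n+n'L_+\bar n')$, with $n'=mn$. By Lemma 1, $\langle B,M_0B\rangle\ge\|B\|^2/C$. By Eqs.~(\ref{side}) and (\ref{pair}),
\[
-e_0\sigma_0/\bar\sigma_0=\langle B,M_0B\rangle+O(\kappa^{-1/2})\|B\|^2.
\]
For large $\kappa$, the real part of this relation shows that $e_0\ge\|B\|^2/C$ and $|{\rm Im}\,\sigma_0|>\gamma$. Hence $|{\rm Im}\langle b_0,a_0\rangle|\ge e_0/(\sqrt2|\sigma_0|)$, and Eq.~(\ref{Krein}) gives
\begin{equation}
\|B\|^2\le C\sum_{l\ne0}\|X_l\|^2.\label{lower}
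\end{equation}

\textit{Upper bound for the sidebands.} As a bounded solution of an analytic elliptic system with constant coefficients, $U$ has a bounded holomorphic extension to a complex tube around $\mathbb R^2$ \cite{Morrey}. The two-constants theorem carries its exponential decay to a narrower tube. So there is $\delta>0$ such that $|V(\mathbf r+\mathrm i\mathbf s,t)|\le Cw^2$ for $|\mathbf s|\le\delta$.

Let $X^<$ be the part of $X$ with $l=0$ and momenta $|\mathbf p|\le p_0$. Equation (\ref{Floq}) takes the form $X=X^<+\mathcal KX$. The operator $\mathcal K$ involves only $R_l$ with $l\ne0$, and $R_0$ at $|\mathbf p|>p_0$. These resolvents commute with the shift $\mathbf r\to\mathbf r+\mathrm i\mathbf s$. Thus, in each of the norms $\|wX(\cdot+\mathrm i\mathbf s)\|_{\ell^2(L^2)}$ with $|\mathbf s|\le\delta$,
\[
\|\mathcal K\|\le C(\kappa^{-1/2}+p_0^{-2})\le1/2,
\]
if $p_0$ is a large constant and $\kappa$ is large. The function $X^<$ is entire. Summing the Neumann series shows that $VX$ is holomorphic in the tube, with $\|(VX)(\cdot+\mathrm i\mathbf s)\|\le C\|X^<\|$. By the Paley-Wiener theorem and Eq.~(\ref{low}), the part of $VX$ with $|\mathbf p|>\sqrt\kappa$ has norm at most $Ce^{-\delta\sqrt\kappa/2}\gamma^{-2}\|B\|$.

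On that part, we use $\|R_l\|\le1/\gamma$. At $|\mathbf p|\le\sqrt\kappa$ we have $0<h\le\kappa$, so $\|R_l\|\le1/\kappa$ for $l\ne0$. Equations (\ref{Floq}) and (\ref{side}) then give
\[
\sum_{l\ne0}\|X_l\|^2\le C\left(\kappa^{-2}+\gamma^{-6}e^{-\delta\sqrt\kappa}\right)\|B\|^2.
\]
Comparison with Eq.~(\ref{lower}) yields $\gamma^6\le Ce^{-\delta\sqrt\kappa}$ for large $\kappa$. This proves the theorem.

\section{Conclusion}

With the Manakov nonlinearity, chirality and identity oscillations are exact solutions at every inter-core coupling, and the coupling controls their stability. For a nondegenerate stable SV, weak coupling destabilizes the identity oscillations through the population imbalance. It destabilizes the chirality oscillations of MMs through the relative displacement of the solitons. Near the collapse, all the regimes are unstable in the windows (\ref{windows}). At strong coupling, the growth rate for chirality oscillations of every ground state is at most exponentially small.

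The instability can be fast on the experimental scale. For chirality oscillations near the collapse with $K^2=3/8$, Theorem 3 gives, asymptotically, $\Gamma\ge2\kappa/\sqrt3$. An unstable perturbation then grows more than a thousandfold in one Josephson cycle $2\pi/\kappa$. At the frequency $\sim20$ Hz estimated in Ref.~\cite{CLM}, a cycle lasts $50$ ms. The examples displayed in that work, with $N=4$ and $\kappa=0.5$, are not in conflict with these asymptotic results.

All the stability statements concern the linearized equations. Condition (S$'$) has been proved here near the collapse, and at other norms it is a hypothesis of Theorems 1 and 2. We have not determined the stability of the identity oscillations at strong coupling, nor that of the SV chirality oscillations as $\kappa\to0$ at a fixed norm. Other natural extensions are the nonlinear stage of the instabilities and deviations from the Manakov nonlinearity.

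\begin{thebibliography}{99}
\bibitem{Smerzi} A. Smerzi, S. Fantoni, S. Giovanazzi, and S. R. Shenoy, Phys. Rev. Lett. \textbf{79}, 4950 (1997).
\bibitem{Albiez} M. Albiez \textit{et al.}, Phys. Rev. Lett. \textbf{95}, 010402 (2005).
\bibitem{Lin} Y.-J. Lin, K. Jim\'enez-Garc\'{\i}a, and I. B. Spielman, Nature \textbf{471}, 83 (2011).
\bibitem{SLM} H. Sakaguchi, B. Li, and B. A. Malomed, Phys. Rev. E \textbf{89}, 032920 (2014).
\bibitem{half} B. Ramachandhran \textit{et al.}, Phys. Rev. A \textbf{85}, 023606 (2012).
\bibitem{Inui} T. Inui, Existence of small semi-vortex solutions for the cubic nonlinear Schr\"odinger system with Rashba type spin-orbit coupling on $\mathbb R^2$, arXiv:2604.19535.
\bibitem{CLM} Z. Chen, Y. Li, and B. A. Malomed, Josephson oscillations of chirality and identity in two-dimensional solitons in spin-orbit-coupled condensates, arXiv:2007.13359.
\bibitem{SSB} Z. Chen, Y. Li, Y. Liu, and B. A. Malomed, Spontaneous symmetry breaking of dual-layer solitons in spin-orbit-coupled Bose-Einstein condensates, arXiv:2211.05841.
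\bibitem{OA} S. R. Otajonov and F. Kh. Abdullaev, arXiv:2602.05001.
\bibitem{TS} M. V. Tratnik and J. E. Sipe, Phys. Rev. A \textbf{38}, 2011 (1988).
\bibitem{LKM} T. I. Lakoba, D. J. Kaup, and B. A. Malomed, Phys. Rev. E \textbf{55}, 6107 (1997).
\bibitem{Kato} T. Kato, J. Phys. Soc. Jpn. \textbf{5}, 435 (1950).
\bibitem{YS} V. A. Yakubovich and V. M. Starzhinskii, \textit{Linear Differential Equations with Periodic Coefficients} (Wiley, New York, 1975).
\bibitem{Nei} A. I. Neishtadt, J. Appl. Math. Mech. \textbf{48}, 133 (1984).
\bibitem{Wei} M. I. Weinstein, Commun. Math. Phys. \textbf{87}, 567 (1983); SIAM J. Math. Anal. \textbf{16}, 472 (1985).
\bibitem{Kwong} M. K. Kwong, Arch. Ration. Mech. Anal. \textbf{105}, 243 (1989).
\bibitem{Fibich} G. Fibich, \textit{The Nonlinear Schr\"odinger Equation: Singular Solutions and Optical Collapse} (Springer, 2015).
\bibitem{GSS} M. Grillakis, J. Shatah, and W. Strauss, J. Funct. Anal. \textbf{74}, 160 (1987).
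\bibitem{Agmon} S. Agmon, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{2}, 151 (1975), Appendix A.
\bibitem{Howland} J. S. Howland, Math. Ann. \textbf{207}, 315 (1974).
\bibitem{GS} I. C. Gohberg and E. I. Sigal, Math. USSR Sb. \textbf{13}, 603 (1971).
\bibitem{Morrey} C. B. Morrey, Amer. J. Math. \textbf{80}, 198 (1958).
\end{thebibliography}
\end{document}
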